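# Discriminants and exceptional subtori in the toric Bertini theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The toric Bertini theorem says that a suitable cover of $\mathbb G_m^n$ stays irreducible over all translates of a subtorus, unless this subtorus satisfies one of finitely many monomial relations. We determine the size of these relations, up to a factor linear in the codimension. In codimension $r$, their exponents can be taken in $9r(P-P)$, where $P$ is the Newton polytope of the discriminant of the cover. For an equation of degree $d$ in $y$ and $\delta$ in each of $x_1,\dots,x_n$, this gives the bound $18nd\delta$, and the factor $d\delta$ cannot be improved.

## 1. Introduction and results

Let $T=\mathbb G_m^n$ be the multiplicative torus over $\mathbb C$. A *cover* of $T$ is a finite surjective morphism $\pi:W\to T$ with $W$ irreducible. It satisfies the *pull-back condition* (PB) if its pull-back under $x\mapsto x^m$ is irreducible for all $m\ge1$. Subtori will be connected and of positive dimension. For a subtorus $H$ we put
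$$\Lambda_H:=\{c\in\mathbb Z^n:\ x^c=1\text{ on }H\}.$$

The toric Bertini theorem attaches to a cover satisfying (PB) a finite set $\mathcal E\subset\mathbb Z^n\setminus\{0\}$ such that $\pi^{-1}(\theta H)$ is irreducible for all $\theta\in T$ whenever $\Lambda_H\cap\mathcal E=\emptyset$. It is due to U. Zannier for torsion points $\theta$ [Zan10], and to C. Fuchs, V. Mantova and Zannier in general [FMZ18]. For its use in the factorization of sparse polynomials and in tropical geometry, *see* [AS19, G+21].

Quantitative applications depend on the size of $\mathcal E$. The proof in [FMZ18] is effective in principle, but it gives no explicit estimate. To our knowledge, no bound polynomial in the degrees has been published for general covers. In this text we obtain a bound of the optimal order in the degrees.

The right invariant for this problem is the *discriminant* $D_\pi$, the direct image on $T$ of the ramification divisor of the normalization of $W$. Let $P_\pi$ be the Newton polytope of an equation of $D_\pi$, and set $K_\pi:=P_\pi-P_\pi$.

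**Theorem 1.1.** *Let $\pi:W\to T$ be a cover satisfying (PB), and let $H$ be a subtorus of codimension $r\geq1$ such that*
$$\Lambda_H\cap 9rK_\pi=\{0\}.$$
*Then $\pi^{-1}(\theta H)$ is irreducible for every $\theta\in T$, and it satisfies (PB) as a cover of $\theta H\simeq H$.*

The degree of $\pi$ enters only through the discriminant. In terms of equations, we get:

**Corollary 1.2.** *Let $n\ge2$, and let $f\in\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}][y]$ have degree $d\ge2$ in $y$. Suppose that $f(x_1^m,\dots,x_n^m,y)$ is irreducible in $\mathbb C(x)[y]$ for all $m\ge1$. Let $Q\subset\mathbb R^n$ be the convex hull of the exponents of $x$ occurring in $f$.*

*For every $\theta\in T$ and every nonzero $a\in\mathbb Z^n$, either $f(\theta_1t^{a_1},\dots,\theta_nt^{a_n},y)$ is irreducible of degree $d$ in $\mathbb C(t)[y]$, or $a$ is orthogonal to a nonzero integer vector*
$$c\in18(n-1)(d-1)(Q-Q).$$

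If $f$ is a polynomial of degree at most $\delta$ in each $x_i$, then $\|c\|_\infty\le18(n-1)(d-1)\delta$. In particular, the Kronecker substitution $x_i\mapsto\theta_it^{b^{i-1}}$ preserves irreducibility for every $\theta$ and every integer $b>18(n-1)(d-1)\delta$. Neither bound can be taken smaller than $d\delta$, *see* Example 5.1. We do not know whether the factors $r$ and $n-1$ are needed.

The same method shows that, for an arbitrary subtorus, only the short relations matter. Suppose that $W$ is normal and that $\theta H$ is not contained in the support of $D_\pi$. Let $\nu_\pi(\theta H)$ be the maximum, over $m\ge1$, of the number of irreducible components of the pull-back of $W$ under the map $H\to T$, $t\mapsto\theta t^m$.

**Theorem 1.3.** *In this situation, let $r\ge1$ be the codimension of $H$. Let $H'\supset H$ be the largest subtorus on which $x^c=1$ for all $c\in\Lambda_H\cap9r^{3/2}K_\pi$. Then $\nu_\pi(\theta H)=\nu_\pi(\theta H')$.*

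A curve over which a double cover splits has only multiple intersections with the branch locus, and these can be counted by means of a derivation. This idea appears in the work of P. Corvaja and Zannier [CZ08] and of A. Schinzel and Zannier [SZ09]. For a general cover, reducibility gives no obvious lower bound for the number of multiple intersections.

We get around this with the Hodge index theorem on the Galois closure, applied to divisors whose coefficients are orthogonal projections. The Hodge index theorem on covers is at the heart of M. Nori's weak Lefschetz theorem [Nor83]. V. Kulikov used it to control the ramification curve of a generic cover of the plane [Kul99]. Here the singularities and the monodromy are arbitrary, and we do not use the qualitative toric Bertini theorem.

In § 2 we restate the problem in terms of local systems and their conductors. The main inequality, in dimension two, is established in § 3. In § 4 we pass to higher dimension by the geometry of numbers. The results above are deduced in § 5, where we also show their sharpness.

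## 2. Conductors in tori

### 2.1. The setting

By a *local system* on $T$ we mean a complex local system $\mathcal V$ with finite monodromy on a dense Zariski open subset. We write $V$ for its fibre and $G$ for its monodromy group, and we fix a $G$-invariant Hermitian form on $V$.

For a prime divisor $\Delta_i\subset T$, let $v_i$ be the rank of $g-1$, where $g\in G$ is the image of a meridian of $\Delta_i$. The *conductor* of $\mathcal V$ is the divisor $\sum v_i\Delta_i$. We denote its support by $\Delta$ and the Newton polytope of its equation by $P(\mathcal V)$, and we put
$$K(\mathcal V):=P(\mathcal V)-P(\mathcal V).$$

The system $\mathcal V$ extends to $U:=T\setminus\Delta$. Let $I\subset G$ be the image of $\ker(\pi_1(U)\to\pi_1(T))$. This normal subgroup is generated by the meridians. We set
$$\nu(\mathcal V):=\dim V^I.$$
Both $\nu$ and the conductor are additive in direct sums. These definitions apply equally on a translate of a subtorus.

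Suppose that $\mathcal V$ is the permutation system of a cover $\pi$. Then its conductor is $D_\pi$, and $\nu(\mathcal V)$ is the number of orbits of $I$ on a fibre. The group $\pi_1(T)=\mathbb Z^n$ acts on this finite set of orbits, and $m\mathbb Z^n$ acts trivially for suitable $m$. Hence $\nu(\mathcal V)$ is the largest number of components of a pull-back under $x\mapsto x^m$. In particular, (PB) means $\nu(\mathcal V)=1$. The same holds for any finite map whose irreducible components all dominate the torus.

### 2.2. Restrictions

**Lemma 2.1.** *Let $H$ be a subtorus and $\theta\in T$.*

1. *If $\Lambda_H\cap K(\mathcal V)=\{0\}$, then $\theta H\not\subset\Delta$.*
2. *If $\theta H\not\subset\Delta$, then $\nu(\mathcal V|_{\theta H})\ge\nu(\mathcal V)$, and $K(\mathcal V|_{\theta H})$ is contained in the image of $K(\mathcal V)$ in $\mathbb R^n/\mathbb R\Lambda_H$.*

*Proof.* Let $F$ be an equation of the conductor. In case (1), the monomials of $F$ restrict to distinct characters of $H$, so $F|_{\theta H}\ne0$.

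In case (2), the group $I$ of the restriction is contained in that of $\mathcal V$, which gives the inequality. Let $D$ be a component of $\Delta\cap\theta H$, occurring with multiplicity $\mu_i$ in the restriction of $\Delta_i$. Take a small disc in $\theta H$ transverse to $D$ at a general point. A small general translate of this disc meets $\Delta$ transversally, with $\mu_i$ points on $\Delta_i$. So a meridian of $D$ is a product of meridians, $\mu_i$ of them around $\Delta_i$.

The rank of $g-1$ is subadditive under products. Hence the equation of the conductor of $\mathcal V|_{\theta H}$ divides $F|_{\theta H}$, and the inclusion follows. ∎

**Lemma 2.2.** *If no component of $\Delta$ is stable under the subtorus $H$, then $\nu(\mathcal V|_{\xi H})=\nu(\mathcal V)$ for a general translate $\xi H$.*

*Proof.* The map $U\to T/H$ is a topological fibre bundle over a dense Zariski open set [Ver76, Cor. 5.1], and its fibres are connected. Removing a proper subvariety from $U$ induces a surjection of fundamental groups. Therefore the image of $\pi_1(U\cap\xi H)$ in $\pi_1(U)$ is normal for general $\xi H$.

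Each component of $\Delta$ dominates $T/H$, so a general translate meets it transversally at a smooth point of $\Delta$. The image thus contains $\ker(\pi_1(U)\to\pi_1(T))$. Since $\pi_1(\xi H)\to\pi_1(T)$ is injective, $\mathcal V$ and $\mathcal V|_{\xi H}$ have the same group $I$. ∎

We shall also use the following form of an inequality of L. Scott [Sco77].

**Lemma 2.3.** *Let $g_1,\dots,g_k\in G$ generate a subgroup $G'$, and let $V_0\subset V$ be a subspace fixed pointwise by $g_1\cdots g_k$. Then*
$$\dim V_0-\dim(V_0\cap V^{G'})\le\sum_i\operatorname{rk}(g_i-1)-\operatorname{codim}V^{G'}.$$

*Proof.* Put $M:=(V^{G'})^\perp=\sum_i\operatorname{Im}(g_i-1)$. Consider the maps
$$M\xrightarrow{\ \alpha\ }\bigoplus_i\operatorname{Im}(g_i-1)\xrightarrow{\ \beta\ }M,\qquad \alpha(\xi)=((g_i-1)\xi)_i,\quad\beta((\eta_i)_i)=\sum_i g_1\cdots g_{i-1}\eta_i .$$
The map $\alpha$ is injective. By induction on $i$, the image of $\beta$ contains $\operatorname{Im}(g_i-1)$, so $\beta$ is surjective. Moreover $\beta\alpha=g_1\cdots g_k-1$. Hence $\alpha$ embeds the orthogonal projection of $V_0$ to $M$ into $\ker\beta$. Comparing dimensions gives the inequality. ∎

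## 3. Conductors and the Hodge index theorem

In this section $n=2$, and $\mathcal V$ is an irreducible local system of rank $e$ with nonzero conductor. Put $P:=P(\mathcal V)$.

Let $c\in\mathbb Z^2$ be a primitive vector such that $x^c$ is constant on no component of $\Delta$, and let $\ell$ be a translate of $\{x^c=1\}$. Let $w$ be the width of $P$ with respect to a primitive integer linear form vanishing at $c$. This is the degree of the binomial divisor $\ell$ relative to $P$, *see* [PS08, § 3].

**Proposition 3.1.** *We have $\nu(\mathcal V|_\ell)\,w\le9\operatorname{Area}(P)$.*

We write $u:=\nu(\mathcal V|_\ell)$.

### 3.1. Choice of coordinates

After a translation, choose monomial coordinates $(x,z)$ with $\ell=\{z=1\}$. A *branch* $\beta$ is a point of the smooth projective model of a component $\Delta_i$ of $\Delta$, and its weight is $v(\beta):=v_i$. If $\beta$ is centred at $(x_0,z_0)\in T$, let $o_x(\beta)$ and $o_z(\beta)$ be the orders of $x-x_0$ and $z-z_0$ at $\beta$.

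On these models consider the function
$$\gamma:=\frac{dz/z}{dx/x}.$$
Replacing $x$ by $xz^j$ replaces $1/\gamma$ by $1/\gamma+j$. Avoiding finitely many integers $j$, we may therefore assume:

(G) *$x$ is constant on no component of $\Delta$, and the poles of $\gamma$ are simple and centred at smooth points of $\Delta\setminus\ell$.*

This has three consequences.

- The function $x$ has a zero or a pole at every branch at infinity, since otherwise $\gamma$ would have a pole there. So the equation of $\Delta$, as a polynomial in $z$, has monomials as its first and last coefficients.
- At a pole of $\gamma$ we have $(o_x,o_z)=(2,1)$.
- At a branch centred on $\ell$ we have $o_z\ge o_x$.

Let $\kappa$ be the weighted number of poles of $\gamma$. It is also the weighted number of its zeros, counted with multiplicity. For $p\in\Delta\cap\ell$, summing over the branches centred at $p$, put
$$s_p:=\sum v(\beta)\,o_x(\beta),\qquad w_p:=\sum v(\beta)\,o_z(\beta).$$
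Let $m_p$ be the codimension in $V$ of the invariants of the local monodromy group at $p$.

The number $w$ is the weighted number of zeros of $z-1$, counted with multiplicity. At such a zero centred in $T$ we have $\operatorname{ord}\gamma=o_z-o_x$. At such a zero at infinity we have $\operatorname{ord}\gamma=\operatorname{ord}(z-1)$. Hence
$$\sum_pw_p\le w,\qquad w-\sum_ps_p\le\kappa.\tag{1}$$

### 3.2. Separating the branches

Let $B\to\mathbb P^1_x$ be a connected Galois cover, of degree $N$ and group $\Gamma$, over which the reduced equation of $\Delta$ splits. Let $\sigma_1,\dots,\sigma_h\in\mathbb C(B)^\times$ be its roots. From now on $v_j$ denotes the weight of the component to which $\sigma_j$ belongs. We put $\sigma_0:=1$, and we write $\epsilon_b$ for the ramification index at $b\in B$.

On $B\times\mathbb P^1_z$, repeatedly blow up all points where the strict transform of the graph of some $\sigma_j$ meets that of $\{z=0\}$ or $\{z=\infty\}$. This gives a surface $S_0$ with sections $\Sigma_0,\dots,\Sigma_h$.

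The graph of $\sigma_j$ has self-intersection $2\deg\sigma_j$ and is blown up $2\deg\sigma_j$ times, so $\Sigma_j^2=0$. If $\varpi$ is a parameter at $b$, then $(\varpi,z/\sigma_j)$ are local coordinates on $S_0$ at the point of $\Sigma_j$ above $b$. Thus $\Sigma_j$ and $\Sigma_k$ meet above $b$ with multiplicity $\max\{0,\operatorname{ord}_b(\sigma_k/\sigma_j-1)\}$, and $\Sigma_j\cdot\Sigma_k=\deg(\sigma_k/\sigma_j)$. For $D:=\sum_{j\ge1}v_j\Sigma_j$ we obtain
$$\Sigma_0^2=0,\qquad D\cdot\Sigma_0=Nw,\qquad D^2=2N\operatorname{Area}(P).\tag{2}$$

To see the last equality, note that the $\sigma_j$ have zeros and poles only above $x=0,\infty$. Therefore
$$D^2=\sum_{x(b)\in\{0,\infty\}}\ \sum_{1\le j<k}v_jv_k\,|\operatorname{ord}_b\sigma_j-\operatorname{ord}_b\sigma_k|.$$
The chord joining the two vertices of $P$ with extreme $z$-exponent cuts $P$ into two parts, corresponding to $x=0$ and $x=\infty$. Up to a common sign, the boundary chain of each part has slopes $\alpha_j=\operatorname{ord}_b\sigma_j/\epsilon_b$, taken with lengths $v_j$. Its area is $\frac12\sum_{j<k}v_jv_k|\alpha_j-\alpha_k|$, which proves the equality.

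Next, repeatedly blow up all points lying on at least two of the strict transforms of $\Sigma_0,\dots,\Sigma_h$. We get a smooth surface $S$, on which $\Gamma$ acts, with disjoint sections $\widetilde\Sigma_j$.

The *centres* $q$ of this second series of blow-ups correspond to the triples $(b,t,J)$ with $b\in B$ and $t\ge1$, where $J\subset\{0,\dots,h\}$ is a class with at least two elements for the relation $\operatorname{ord}_b(\sigma_k/\sigma_j-1)\ge t$. We write $J(q):=J$ and
$$s(q):=\sum_{j\in J(q),\ j\ge1}v_j.$$
Let $E_q$ be the total transform on $S$ of the exceptional curve of $q$. The $E_q$ are pairwise orthogonal and $E_q^2=-1$. The number $E_q\cdot\widetilde\Sigma_j$ is $1$ if $j\in J(q)$ and $0$ otherwise. Moreover
$$\widetilde\Sigma_j^2=-\#\{q:\ j\in J(q)\},\qquad\sum_{q:\ 0\in J(q)}s(q)=Nw.\tag{3}$$

### 3.3. Divisors with matrix coefficients

Let $Z_T\to T$ be the normal irreducible $G$-cover attached to $\mathcal V$. Let $\varphi:Z\to S$ be the normalization of $S$ in the pull-back of this cover. The surface $Z$ may be disconnected. The groups $G$ and $\Gamma$ act on it and commute. Since $Z/\Gamma$ is birational to $Z_T$, the group $\Gamma$ permutes the connected components of $Z$ transitively.

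The branch locus of $\varphi$ and the section $\widetilde\Sigma_0$ lie in a normal crossing divisor made of sections and fibres. Hence $Z$ is locally a quotient of a cover obtained by extracting roots of two coordinates. In particular, intersection numbers on $Z$ are defined and satisfy the Hodge index theorem on each component. The local description also shows that the irreducible components of $\varphi^{-1}(\widetilde\Sigma_j)$ are pairwise disjoint.

We attach subgroups of $G$ and orthogonal projections of $V$ to three kinds of curves.

- Let $R$ be a component of $\varphi^{-1}(\widetilde\Sigma_j)$, with $j\ge1$. Let $I_R$ be its inertia group, and $\Phi_R$ the projection onto $(V^{I_R})^\perp$. Its rank is $v_j$.
- Let $Y$ be a component of $\varphi^{-1}(\widetilde\Sigma_0)$. It dominates a curve of $Z_T$ whose normalization is a Galois cover of $\ell$. Let $I_Y$ be generated by the inertia groups of this cover, and let $\Pi_Y$ be the projection onto $V^{I_Y}$. Its rank is $u$.
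- Let $C$ be a connected component of $\varphi^{-1}(E_q)$. Let $I_C$ be generated by the $I_R$ with $R$ meeting $C$, and let $\Psi_C$ be the projection onto $(V^{I_C})^\perp$. Its rank depends only on $q$, and we call it $m(q)$.

**Lemma 3.2.** *We have $m(q)\le s(q)$. If $0\in J(q)$, then $I_C$ permutes transitively the curves $Y$ meeting $C$.*

*Proof.* Take a small bidisc around $q$ in which the sections through $q$ are graphs meeting only at $q$. Remove the central fibre and the sections of index $j\ge1$. The remaining set $\Omega$ is a fibre bundle over a punctured disc.

The curve $C$ determines a connected component of $\varphi^{-1}(\Omega)$, whose stabilizer $G_C$ is a quotient of $\pi_1(\Omega)$. The subgroup $I_C$ is the image of the fundamental group of a fibre. It is therefore normal in $G_C$, and it is generated by one meridian for each $j\in J(q)\setminus\{0\}$. This gives $m(q)\le s(q)$.

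If $0\in J(q)$, then $G_C$ permutes transitively the curves $Y$ meeting $C$. A loop in the section of index $0$ stabilizes one of them and generates $G_C/I_C$. The second assertion follows. ∎

For $0\in J(q)$, the lemma shows that $V^{I_C}\cap V^{I_Y}$ does not depend on the curve $Y$ meeting $C$. Let $\Theta_C$ be the projection onto this space, and write its rank as $u-k(q)$. Then $0\le k(q)\le m(q)$. Put
$$\mathsf g:=\sum_q\big(s(q)-m(q)\big)\ge0,\qquad\mathsf a:=\sum_{q:\ 0\in J(q)}k(q).$$

**Lemma 3.3.** *For every $\lambda\ge0$,*
$$\mathsf g-(2\lambda+\lambda^2)\,\mathsf a\le\frac{2N}{e}\big(\operatorname{Area}(P)-\lambda uw\big).$$

*Proof.* We regard $R$, $Y$ and $C$ as divisors, with the multiplicities that they have in $\varphi^*\widetilde\Sigma_j$ and $\varphi^*E_q$. The projection formula gives $C\cdot C'=0$ whenever $C$ and $C'$ are attached to different centres.

Consider divisors on $Z$ with coefficients in the Hermitian endomorphisms of $V$, with the pairing
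$$\langle A\,D_1,\,A'D_2\rangle:=\frac{1}{|G|}\operatorname{Tr}(AA')\,(D_1\cdot D_2).$$
Define
$$\mathbf R:=\sum_R\Phi_R\,R+\sum_q\sum_{C}\Psi_C\,C,\qquad\mathbf Y:=\sum_Y\Pi_Y\,Y+\sum_{q:\ 0\in J(q)}\ \sum_C\Theta_C\,C.$$
If $R$ lies above $\widetilde\Sigma_j$ and meets $C$, and if $Y$ meets $C$, then
$$\operatorname{Tr}(\Psi_C\Phi_R)=v_j,\qquad\operatorname{Tr}(\Theta_C\Pi_Y)=u-k(q),\qquad\Theta_C\Phi_R=\Theta_C\Psi_C=0.$$
Since $\Pi_Y-\Theta_C$ is a projection of rank $k(q)$, we also have $\operatorname{Tr}(\Psi_C\Pi_Y)\le k(q)$.

We now expand the pairings, using (3), the disjointness of the curves $R$ and $Y$, and the identity $\varphi^*D_1\cdot\varphi^*D_2=|G|\,D_1\cdot D_2$. This gives
$$\begin{aligned}
\langle\mathbf R,\mathbf R\rangle&=\sum_q\big(-s(q)+2s(q)-m(q)\big)=\mathsf g,\\
\langle\mathbf Y,\mathbf Y\rangle&=\sum_{q:\ 0\in J(q)}\big(-u+2(u-k(q))-(u-k(q))\big)=-\mathsf a,\\
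\langle\mathbf R,\mathbf Y\rangle&\le\mathsf a .
\end{aligned}$$
So $\mathbf X:=\mathbf R-\lambda\mathbf Y$ satisfies $\langle\mathbf X,\mathbf X\rangle\ge\mathsf g-(2\lambda+\lambda^2)\mathsf a$.

Taking the traces of the coefficients of $\mathbf X$ gives a divisor $\varphi^*X$, where $X$ is a real divisor on $S$ whose direct image on $S_0$ is $D-\lambda u\Sigma_0$. Let $\mathbf X^0:=\mathbf X-\frac1e\,\mathrm{Id}\cdot\varphi^*X$ be the trace-free part. By (2),
$$\langle\mathbf X,\mathbf X\rangle=\langle\mathbf X^0,\mathbf X^0\rangle+\frac{X^2}{e},\qquad X^2\le(D-\lambda u\Sigma_0)^2=2N\big(\operatorname{Area}(P)-\lambda uw\big).$$

It remains to see that $\langle\mathbf X^0,\mathbf X^0\rangle\le0$. By construction, $\mathbf X^0$ is invariant under $\Gamma$, and it is equivariant under $G$ acting on the coefficients by conjugation. Let $L$ be a $\Gamma$-invariant ample divisor on $S$. The endomorphism $\mathbf X^0\cdot\varphi^*L$ commutes with $G$ and has trace zero, so it vanishes by Schur's lemma.

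By $\Gamma$-invariance, all connected components of $Z$ contribute equally to this intersection, so each contributes zero. Write $\mathbf X^0$ in an orthonormal basis of the Hermitian endomorphisms. Each coordinate is a real divisor orthogonal to the ample class $\varphi^*L$ on every component of $Z$. Its square is at most $0$ by the Hodge index theorem. ∎

### 3.4. Comparison of the local terms

**Lemma 3.4.** *We have $\mathsf a\le4\mathsf g$.*

*Proof.* We single out two disjoint families of centres.

First, consider a pole $\beta$ of $\gamma$, centred at $(x_0,z_0)$. For each $b$ above $x_0$, exactly two sections pass through $(b,z_0)$, and they meet with multiplicity $\epsilon_b/2$. This gives $N/2$ centres with $s(q)=2v(\beta)$. As $\Delta$ is smooth at this point, the local monodromy group is generated by one meridian, so $m(q)\le v(\beta)$. Together, the poles contribute at least $N\kappa/2$ to $\mathsf g$.

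Second, consider $p=(x_0,1)\in\Delta\cap\ell$ and $b$ above $x_0$. Since $o_z\ge o_x$ on the branches at $p$, every root with $\sigma_j(b)=1$ satisfies $\operatorname{ord}_b(\sigma_j-1)\ge\epsilon_b$. Taking $J=\{j:\sigma_j(b)=1\}$ and $1\le t\le\epsilon_b$, and letting $b$ vary, we get $N$ centres, which we call *attached to $p$*. They satisfy $0\in J(q)$ and $s(q)=s_p$.

A curve $C$ above such a centre is contracted to a point of $Z_T$ above $p$. The stabilizer $G_p$ of this point is a local monodromy group at $p$, and it contains $I_C$. So $m(q)\le m_p$. All the terms of $\mathsf g$ being nonnegative, we obtain
$$\frac{\mathsf g}{N}\ge\frac\kappa2+\sum_p(s_p-m_p)\qquad\text{and}\qquad\frac{\mathsf g}{N}\ge\frac\kappa2.\tag{4}$$

We next bound $k(q)$ for $q$ attached to $p$. The local fundamental group of $T\setminus\Delta$ at $p$ is generated by the meridians in a nearby disc parallel to $\ell$. We may choose them so that their product is the loop around $p$ in $\ell$. Their images $g_i$ generate $G_p$ and satisfy $\sum_i\operatorname{rk}(g_i-1)=w_p$. Their product lies in $I_Y$ for a curve $Y$ meeting $C$. Since $V^{G_p}\subset V^{I_C}$, Lemma 2.3 with $V_0=V^{I_Y}$ gives
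$$k(q)\le w_p-m_p.$$

For the other centres with $0\in J(q)$ we use $k(q)\le s(q)$. By (3), they contribute at most $N(w-\sum_ps_p)$ to $\mathsf a$. With (1) and (4) we conclude that
$$\frac{\mathsf a}{N}\le\sum_p(w_p-m_p)+\Big(w-\sum_ps_p\Big)\le\sum_p(s_p-m_p)+2\kappa\le\frac{\mathsf g}{N}+\frac{3\kappa}{2}\le\frac{4\mathsf g}{N}.\qquad∎$$

*Proof of Proposition 3.1.* Take $\lambda=1/9$ in Lemma 3.3. By Lemma 3.4, the left side is at least $(1-\frac{76}{81})\mathsf g\ge0$. Hence $\operatorname{Area}(P)\ge uw/9$. ∎

## 4. Exceptional subtori and lattices

We return to an arbitrary local system $\mathcal V$ on $\mathbb G_m^n$, with $n\ge2$, and we put $K:=K(\mathcal V)$.

**Proposition 4.1.** *Let $c\in\mathbb Z^n$ be primitive with $c\notin9K$, and let $H=\{x^c=1\}$. Then $\nu(\mathcal V|_{\theta H})=\nu(\mathcal V)$ for every $\theta\in T$.*

*Proof.* The restriction is defined by Lemma 2.1(1).

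Suppose first that $n=2$. By additivity we may assume that $\mathcal V$ is irreducible, since passing to a summand can only shrink $K$. If the conductor is zero there is nothing to prove. Otherwise $V^I$ is a proper subrepresentation, so $\nu(\mathcal V)=0$.

As $c\notin K$, the character $x^c$ is constant on no component of $\Delta$. So Proposition 3.1 applies, and $w>0$. Every chord of $P$ parallel to $c$ is shorter than $c/9$, whence $\operatorname{Area}(P)<w/9$. It follows that $\nu(\mathcal V|_{\theta H})=0$.

For general $n$, choose an integer linear form $\phi_1$ with $\phi_1(c)>9\max_K\phi_1$. This condition defines a nonempty open cone. We may therefore also require $\phi_1$ to be nonconstant on the Newton polytope of each component of $\Delta$. Choose an integer form $\phi_2$, independent of $\phi_1$, with $\phi_2(c)=1$.

Viewed as cocharacters, $\phi_1$ and $\phi_2$ generate a two-dimensional subtorus $T_2$, which stabilizes no component of $\Delta$. The restriction of $c$ to $T_2$ is primitive, and it lies outside the image of $9K$. Moreover $\theta H$ maps onto $T/T_2$. For general $\xi\in\theta H$, Lemma 2.2, the case $n=2$ and Lemma 2.1 give
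$$\nu(\mathcal V)=\nu(\mathcal V|_{\xi T_2})=\nu(\mathcal V|_{\xi(H\cap T_2)})\ge\nu(\mathcal V|_{\theta H})\ge\nu(\mathcal V).\qquad∎$$

For a lattice $\Lambda$ of rank $s\ge1$ in a normed space, let $\lambda_1\le\dots\le\lambda_s$ be its successive minima. Let $\lambda_1^*$ be the first minimum of the dual lattice, for the norm dual to that of $\mathbb R\Lambda$.

**Lemma 4.2.** *We have $\lambda_1\lambda_1^*\le s$ and $\lambda_s\lambda_1^*\le s^{3/2}$.*

*Proof.* By G. Kuperberg's theorem [Kup08], the product of the volumes of a symmetric convex body in $\mathbb R^s$ and of its polar is at least $(\pi/4)^{s-1}4^s/s!$. Minkowski's first theorem, applied to both bodies, then gives
$$(\lambda_1\lambda_1^*)^s\le(4/\pi)^{s-1}s!\le s^s.$$

For a Euclidean norm, W. Banaszczyk proved that $\lambda_s\lambda_1^*\le s$ [Ban93, Thm. 2.1]. By John's theorem every norm is within a factor $\sqrt s$ of a Euclidean one, which gives the second inequality. ∎

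We now raise the dimension of the subtorus one step at a time. The chain of lattices is built from short dual vectors, as in [LLS90].

**Proposition 4.3.** *Let $H$ be a subtorus of codimension $r\ge1$ with $\theta H\not\subset\Delta$. There is a subtorus $H^\sharp\supset H$ such that:*

1. *$\nu(\mathcal V|_{\theta H})=\nu(\mathcal V|_{\theta H^\sharp})$;*
2. *$\mathbb Q\Lambda_{H^\sharp}$ is spanned by $\Lambda_{H^\sharp}\cap9r^{3/2}K$;*
3. *either $H^\sharp=T$, or $\Lambda_{H^\sharp}\cap9rK\ne\{0\}$.*

*Proof.* Choose a symmetric convex body $K'\supset K$ with nonempty interior, so close to $K$ that $9rK'$ and $9r^{3/2}K'$ contain the same integer points as $9rK$ and $9r^{3/2}K$. We use the norm whose unit ball is $K'$.

Among the subtori containing $H$ and satisfying (1), let $H^\sharp$ have maximal dimension. We may suppose that $\Lambda:=\Lambda_{H^\sharp}$ is nonzero. We claim that $\lambda_1^*(\Lambda)\ge1/9$.

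If not, there is a surjective homomorphism $\phi:\Lambda\to\mathbb Z$ of dual norm less than $1/9$. Its kernel is saturated in $\mathbb Z^n$, so it is the lattice of a subtorus $H_1$ containing $H^\sharp$ in codimension one. Any $c\in\Lambda$ with $\phi(c)=1$ gives a primitive character of $H_1$ with kernel $H^\sharp$.

Suppose that this character belonged to $9K(\mathcal V|_{\theta H_1})$. By Lemma 2.1(2), the set $c+\mathbb R\ker\phi$ would then meet $9K'$. This is impossible, because $\phi$ equals $1$ on that set. So Proposition 4.1, applied on $\theta H_1$, shows that $H_1$ satisfies (1), contradicting maximality.

This proves the claim. Assertions (2) and (3) now follow from Lemma 4.2. ∎

## 5. Proofs of Theorems 1.1 and 1.3 and of Corollary 1.2

*Proof of Theorem 1.1.* We may assume $W$ normal, since the normalization is surjective. Let $\mathcal V$ be the permutation system of $\pi$, so that $K(\mathcal V)=K_\pi$ and $\nu(\mathcal V)=1$.

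By Lemma 2.1(1), $\theta H\not\subset\Delta$. The hypothesis forces $H^\sharp=T$ in Proposition 4.3, hence $\nu(\mathcal V|_{\theta H})=1$. By going-down, every component of $\pi^{-1}(\theta H)$ dominates $\theta H$. As explained in § 2.1, this variety is therefore irreducible and satisfies (PB). ∎

*Proof of Theorem 1.3.* Apply Proposition 4.3 to the permutation system of $\pi$. By (2) we have $H\subset H'\subset H^\sharp$. Lemma 2.1(2) gives
$$\nu_\pi(\theta H)\ge\nu_\pi(\theta H')\ge\nu_\pi(\theta H^\sharp),$$
and the two extreme terms are equal. ∎

*Proof of Corollary 1.2.* Let $\pi:W\to T$ be the normalization of $T$ in $\mathbb C(x)[y]/(f)$. It satisfies (PB).

We have $D_\pi\le\operatorname{div}(\operatorname{disc}_yf)$. Indeed, at the generic point of a prime divisor we can remove the content of $f$ and make its leading coefficient a unit by a constant projective change of $y$. The inequality then compares the discriminant of an order with that of the maximal order. The polynomial $\operatorname{disc}_yf$ is homogeneous of degree $2d-2$ in the coefficients of $f$, so
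$$K_\pi\subset(2d-2)(Q-Q).$$

Let $H$ be the image of $t\mapsto(t^{a_1},\dots,t^{a_n})$, and suppose that there is no vector $c$ as in the statement. As in Lemma 2.1(1), neither $\operatorname{disc}_yf$ nor the leading coefficient of $f$ vanishes identically on $\theta H$. Away from their zeros, $W$ is the hypersurface $f=0$. By Theorem 1.1 with $r=n-1$, its pull-back under $t\mapsto(\theta_it^{a_i})_i$ is irreducible. The specialized polynomial is separable of degree $d$, so it is irreducible in $\mathbb C(t)[y]$. ∎

**Example 5.1.** For $d\ge2$ and $\delta\ge1$, let
$$f:=y^d+y-x_1^\delta-x_2.$$
The polynomial $y^d+y-x_1^{m\delta}$ is squarefree. So $f(x_1^m,x_2^m,y)$ is irreducible for all $m$, by Eisenstein's criterion in the variable $x_2$. On the other hand, $f(t,t^{d\delta},y)$ has the root $y=t^\delta$.

The integer vectors orthogonal to $(1,d\delta)$ are the multiples of $c=(d\delta,-1)$. Hence the order $d\delta$ in Corollary 1.2 is optimal in $d$ and $\delta$ simultaneously, and the Kronecker substitution with base $d\delta$ can destroy irreducibility. For $n>2$ the same polynomial serves, with $a_3,\dots,a_n$ growing fast enough.

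Here $P_\pi$ is the triangle with vertices $(0,0)$, $((d-1)\delta,0)$ and $(0,d-1)$. Taking $d=2$ shows that the constant $9$ in Theorem 1.1 cannot be replaced by any number less than $2$.

## References

[AS19] F. Amoroso, M. Sombra, *Factorization of bivariate sparse polynomials*, Acta Arith. **191** (2019), 361–381.

[Ban93] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. **296** (1993), 625–635.

[CZ08] P. Corvaja, U. Zannier, *Some cases of Vojta's conjecture on integral points over function fields*, J. Algebraic Geom. **17** (2008), 295–333.

[FMZ18] C. Fuchs, V. Mantova, U. Zannier, *On fewnomials, integral points, and a toric version of Bertini's theorem*, J. Amer. Math. Soc. **31** (2018), 107–134.

[G+21] F. Gandini, M. Hering, D. Maclagan, F. Mohammadi, J. Rajchgot, A. K. Wheeler, J. Yu, *Toric and tropical Bertini theorems in positive characteristic*, arXiv:2111.13214.

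[Kul99] Vik. S. Kulikov, *On Chisini's conjecture*, Izv. Math. **63** (1999), 1139–1170.

[Kup08] G. Kuperberg, *From the Mahler conjecture to Gauss linking integrals*, Geom. Funct. Anal. **18** (2008), 870–892.

[LLS90] J. C. Lagarias, H. W. Lenstra, C. P. Schnorr, *Korkin–Zolotarev bases and successive minima of a lattice and its reciprocal lattice*, Combinatorica **10** (1990), 333–348.

[Nor83] M. V. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. **16** (1983), 305–344.

[PS08] P. Philippon, M. Sombra, *Minimum essentiel et degrés d'obstruction des translatés de sous-tores*, Acta Arith. **133** (2008), 1–24.

[Sco77] L. L. Scott, *Matrices and cohomology*, Ann. of Math. **105** (1977), 473–492.

[SZ09] A. Schinzel, U. Zannier, *On the number of terms of a power of a polynomial*, Rend. Lincei Mat. Appl. **20** (2009), 95–98.

[Ver76] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. **36** (1976), 295–312.

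[Zan10] U. Zannier, *Hilbert irreducibility above algebraic groups*, Duke Math. J. **153** (2010), 397–425.
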